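# A short proof of the very tight embedding theorem for subspaces of $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Sun proved that for $0<p<1$ and $\mu>1$, every $d$-dimensional subspace of $L_p$ embeds into $\ell_p^{\lfloor\mu d\rfloor}$ with distortion $O((\log (d+2))^{1/p})$, and with bounded distortion under a type assumption. We give a proof of about two pages that covers both scalar fields and retains all their quantitative bounds. To embed into $\ell_p^m$, we take $2m$ independent $p$-stable functionals and discard half of them. The same proof gives the theorem of Johnson and Schechtman for $1\le p<2$.

## 1. Introduction

The scalar field is $\mathbb K=\mathbb R$ or $\mathbb C$, and dimensions and linearity are over $\mathbb K$. The distortion of a linear embedding $A$ is $\|A\|\,\|A^{-1}\|$, with the inverse taken on the range. The type constant $T_q(X)$ is the least $T$ such that
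$$
\Big(\mathbb E\Big\|\sum_l\varepsilon_lx_l\Big\|^2\Big)^{1/2}\le T\Big(\sum_l\|x_l\|^q\Big)^{1/q}
$$
for all finite sequences in $X$, where the $\varepsilon_l$ are independent uniform signs.

**Theorem A (Cai and Sun [2]).** *Let $0<p<1$ and $\mu>1$. Let $X\subset L_p$ have dimension $d\ge1$, and put $m=\lfloor\mu d\rfloor$.*

*(a) If $p<q\le2$ and $T_q(X)\le T$, then $X$ embeds into $\ell_p^m$ with distortion at most $C(p,q,\mu)T$.*

*(b) In all cases, $X$ embeds into $\ell_p^m$ with distortion at most $C(p,\mu)(\log(d+2))^{1/p}$.*

*For $1<\mu\le2$, the two bounds can be taken to be*
$$
C(p,q)\,T\,e^{C(p)/(\mu-1)}\qquad\text{and}\qquad e^{C(p)/(\mu-1)}(\log(d+2))^{1/p}.
$$

### Previous work

Johnson and Schechtman [6] obtained such embeddings for $1\le p<2$ and asked about $p<1$. The only proof of Theorem A that I know is the one in [2]. It has four stages:

1. Embed $X$ into $L_{p/2}$ by stable variables, and then into $\ell_{p/2}^{Cd}$ by a discretization theorem [5, Theorem 13].
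2. Compress into $\ell_{3p/8}^m$ with the random operator of Friedland and Guédon [4]. This uses martingale concentration, a Fourier small-ball estimate and two nets.
3. Return to exponent $p$ by Pisier's change-of-density theorem [9].
4. For (b), regularize the resulting density.

Complex scalars and small dimensions need separate arguments.

Recently, Reis and Rothvoss [10] for $p=1$, and Dai and Kosov [3] for $0<p\le2$, obtained $(1+\epsilon)$-embeddings into $C(p,\epsilon)d$ coordinates. These results remove the logarithm when $\mu$ is sufficiently large, but they do not cover $\mu$ close to $1$. We do not use them.

### What is new

The contribution is a direct proof. It uses no discretization theorem, change of density, concentration inequality or net, and small dimensions need no special treatment. Its only outside input is the existence and basic properties of stable laws, which [2] also uses. It proves the following statement, which contains Theorem A.

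**Theorem B.** *Let $0<p<2$ and $p\le q\le2$. Let $X\subset L_p$ have dimension $d\ge1$ and $T_q(X)\le T$. For every integer $m\ge d$, the space $X$ embeds into $\ell_p^m$ with distortion at most*
$$
T\,\exp\Big(\frac{C(p)\,m}{m-d+1}\Big)\,\Big(\frac1m\sum_{j=1}^m(m/j)^{p/q}\Big)^{1/p}.
$$

The main idea is to study stable functionals $a_i$ through the product $\prod_i(1+|a_i(x)|)$ instead of a sum of powers. The moments of this product factor by independence, so heavy tails cause no difficulty. The product is also submultiplicative in $x$, so bounds on its integrals give bounds at every point.

The passage from integrals to pointwise bounds is in the spirit of Steinhaus's difference-set argument and of Szarek's volumetric proof of Kashin's theorem [11]. As in [2], the gain comes from comparing a small-ball exponent $m$ with a volume exponent $d$. Lemma 2 is a finite form of Nikishin's exhaustion argument [8], see also [7], and is proved here in full.

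## 2. Notation and stable functionals

Fix $p,q,X,T,d,m$ as in Theorem B. Let $B$ be the closed unit ball of $X$. Put $\sigma=\dim_{\mathbb R}\mathbb K\in\{1,2\}$ and $\kappa=2^{\max(1,1/p)}$, so that
$$
\|x\pm y\|\le\kappa\max(\|x\|,\|y\|). \tag{1}
$$
Normalize Lebesgue measure on $X$ by $\operatorname{vol}(B)=1$. Then $\operatorname{vol}(tB)=t^{\sigma d}$.

Let $Z$ be the standard rotation-invariant $p$-stable variable in $\mathbb K$, defined by $\mathbb E e^{i\operatorname{Re}(zZ)}=e^{-|z|^p}$ for $z\in\mathbb K$. It has finite moments of all positive orders less than $p$. It has a bounded density $f$, because its characteristic function is integrable.

We use the classical stable representation [1]:

> There is a random $\mathbb K$-linear functional $a$ on $X$ such that $a(x)$ has the law of $\|x\|Z$ for every $x\in X$.

Here is the argument for both fields. The function $e^{-\|x\|^p}$ is positive definite on $L_p$. Indeed, on simple functions over a fixed partition it is a product of positive definite functions $e^{-c|z|^p}$, and the general case follows by approximation. Bochner's theorem therefore gives a random real-linear functional $\xi$ on $X$ with $\mathbb Ee^{i\xi(x)}=e^{-\|x\|^p}$. Let $a$ be the $\mathbb K$-linear functional with real part $\xi$. Then
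$$
\mathbb Ee^{i\operatorname{Re}(za(x))}=\mathbb Ee^{i\xi(zx)}=e^{-|z|^p\|x\|^p},
$$
as required.

Put $\alpha=\mathbb E(1+\kappa|Z|)^{p/2}$ and $\beta=\|f\|_\infty\int_{\mathbb K}(1+|z|)^{-3}\,dz$. Both are finite. For $x\ne0$, the density of $a(x)$ is at most $\|f\|_\infty\|x\|^{-\sigma}$. Hence
$$
\begin{aligned}
\mathbb E(1+|a(x)|)^{p/2}&\le\alpha &&(x\in\kappa B),\\
\mathbb E(1+|a(x)|)^{-3}&\le\beta\|x\|^{-\sigma} &&(x\ne0).
\end{aligned}\tag{2}
$$
These are the only properties of $a$ that we need. Since there are only two fields, we ignore the dependence of constants on $\mathbb K$.

## 3. Choosing $2m$ functionals

**Lemma 1.** *There are linear functionals $a_1,\dots,a_{2m}$ on $X$ with the following properties, where $L>1$ and $C$ depend only on $p$.*

*(i) For every $x\in B$,*
$$
\prod_{i=1}^{2m}(1+|a_i(x)|)\le L^m.
$$

*(ii) For every $S\subset\{1,\dots,2m\}$ with $|S|=m$ and every $x\in X$,*
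$$
\Big(\frac1m\sum_{i\in S}|a_i(x)|^p\Big)^{1/p}\ge\exp\Big(-\frac{Cm}{m-d+1}\Big)\|x\|.
$$

*Proof.* Let $a_1,\dots,a_{2m}$ be independent copies of $a$. Write
$$
P_S(x)=\prod_{i\in S}(1+|a_i(x)|),\qquad P=P_{\{1,\dots,2m\}}.
$$
For every index set $S$ we have $P_S\le P$, the function $t\mapsto P_S(tx)$ is nondecreasing for $t\ge0$, and
$$
P_S(x\pm y)\le P_S(x)P_S(y). \tag{3}
$$

Let $R$ be a positive integer, specified below in terms of $p,d,m$ only, and put
$$
W=\{x\in X:R\le\|x\|\le4\kappa^2R\}.
$$
There are at most $4^m$ sets $S$. By independence, (2) and Fubini's theorem,
$$
\begin{aligned}
\mathbb E\int_{\kappa B}P^{p/2}&\le\kappa^{\sigma d}\alpha^{2m}\le(\kappa^2\alpha^2)^m,\\
\mathbb E\sum_{|S|=m}\int_WP_S^{-3}&\le4^m(4\kappa^2R)^{\sigma d}(\beta R^{-\sigma})^m\le(64\kappa^4\beta)^mR^{d-m}.
\end{aligned}
$$
A nonnegative random variable exceeds three times its mean with probability at most $1/3$. We can therefore fix an outcome for which
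$$
\int_{\kappa B}P^{p/2}\le M^m
\qquad\text{and}\qquad
\sum_{|S|=m}\int_WP_S^{-3}\le M^mR^{d-m}. \tag{4}
$$
Here $M=3\max(\kappa^2\alpha^2,\,64\kappa^4\beta)>1$, which does not depend on $R$.

*Proof of (i).* Let $x\in B$. By (3), $P(x)\le P(x+y)P(y)$ for all $y$. Both $x+B$ and $B$ lie in $\kappa B$. Averaging over $y\in B$ and applying the Cauchy–Schwarz inequality gives
$$
P(x)^{p/4}\le\int_BP(x+y)^{p/4}P(y)^{p/4}\,dy\le\int_{\kappa B}P^{p/2}\le M^m.
$$
So (i) holds with $L=M^{4/p}$.

*Proof of (ii).* Let $|S|=m$. By homogeneity we may assume $x=4\kappa Ru$ with $\|u\|=1$. Consider the $R$ translates
$$
2\kappa ju+B,\qquad j=R+1,\dots,2R.
$$
They are disjoint, because differences of points of $B$ have norm at most $\kappa$. If $w=2\kappa ju+y$ with $y\in B$, then (1) gives $2j\le\max(\|w\|,1)$ and $\|w\|\le2\kappa^2j$. Thus $w\in W$. Moreover, (3) and (i) give
$$
P_S(w)\le P_S(2\kappa ju)P_S(y)\le P_S(x)L^m.
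$$
Integrating over these $R$ sets, each of volume one, we get from (4)
$$
R\,\big(P_S(x)L^m\big)^{-3}\le M^mR^{d-m},
\qquad\text{that is,}\qquad
P_S(x)^3\ge\frac{R^{m-d+1}}{(ML^3)^m}.
$$
We take
$$
R=\big\lceil(8e^{3/p}ML^3)^{m/(m-d+1)}\big\rceil .
$$
Since $1+t\le2\exp(t^p/p)$ for $t\ge0$, it follows that
$$
2^me^{m/p}\le P_S(x)\le2^m\exp\Big(\frac1p\sum_{i\in S}|a_i(x)|^p\Big).
$$
Hence $\sum_{i\in S}|a_i(x)|^p\ge m$. Finally, $m/(m-d+1)\ge1$, so
$$
\|x\|=4\kappa R\le\exp\Big(\frac{Cm}{m-d+1}\Big)
$$
for some $C=C(p)$. This proves (ii). $\square$

## 4. Discarding half of them

By (ii), any $m$ of the functionals satisfy the required lower bound. It remains to find $m$ of them that satisfy the upper bound.

**Lemma 2.** *Let $a_1,\dots,a_{2m}$ satisfy (i). There is a set $S$ of $m$ indices such that, for all $x\in B$ and $1\le j\le m$, the $j$-th largest of the numbers $|a_i(x)|$, $i\in S$, is at most $3L^4T(2m/j)^{1/q}$.*

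*Proof.* Let $N(x)=\#\{i:|a_i(x)|\ge1\}$. If $\|x\|\le L^{-4}$, then (i) applied to $L^4x$ gives $L^{4N(x)}\le L^m$. Thus
$$
N(x)\le m/4\qquad\text{whenever }\|x\|\le L^{-4}. \tag{5}
$$

Put $\eta=1/(3L^4T)$. Call a nonempty set $I\subset\{1,\dots,2m\}$ *bad* if some $x\in X$ satisfies
$$
|a_i(x)|\ge1\ \text{ for all } i\in I
\qquad\text{and}\qquad
\|x\|\le\eta\Big(\frac{|I|}{2m}\Big)^{1/q}.
$$
Take a maximal family of disjoint bad sets $I_1,\dots,I_k$, possibly empty, with corresponding vectors $x_1,\dots,x_k$. Let $U=\bigcup_lI_l$, and let $v=\sum_l\varepsilon_lx_l$ with independent uniform signs.

The type inequality gives $(\mathbb E\|v\|^2)^{1/2}\le T\eta=L^{-4}/3$. So $\|v\|>L^{-4}$ with probability at most $1/9$, and (5) yields
$$
\mathbb EN(v)\le\frac m4+\frac{2m}9<\frac m2.
$$
On the other hand, let $i\in I_l$. Flipping $\varepsilon_l$ changes $a_i(v)$ by a scalar of modulus at least $2$, so at least one of the two values has modulus at least $1$. Thus $|a_i(v)|\ge1$ with probability at least $1/2$, and $\mathbb EN(v)\ge|U|/2$. It follows that $|U|<m$.

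Let $S$ consist of any $m$ indices outside $U$. By maximality, $S$ contains no bad set. Suppose that $x\in B$ and that the $j$-th largest of the numbers $|a_i(x)|$, $i\in S$, equals $t>0$. Then $|a_i(x/t)|\ge1$ on a $j$-element subset of $S$. This subset is not bad, so
$$
\frac1t\ge\Big\|\frac xt\Big\|>\eta\Big(\frac j{2m}\Big)^{1/q}.
$$
This is the required bound on $t$. $\square$

## 5. Proofs of the theorems

*Proof of Theorem B.* Take the functionals from Lemma 1 and the set $S$ from Lemma 2. Define the linear map
$$
A:X\to\ell_p^m,\qquad Ax=m^{-1/p}\,(a_i(x))_{i\in S}.
$$
For $\|x\|=1$, the two lemmas give
$$
\exp\Big(-\frac{Cm}{m-d+1}\Big)\le\|Ax\|_p\le3\cdot2^{1/p}L^4\,T\,\Big(\frac1m\sum_{j=1}^m(m/j)^{p/q}\Big)^{1/p}.
$$
In the ratio of these bounds, the factor $3\cdot2^{1/p}L^4$ can be absorbed into the exponential, since $m/(m-d+1)\ge1$. $\square$

*Proof of Theorem A.* For $m=\lfloor\mu d\rfloor$ we have $d\le m\le\mu d$ and $m-d+1>(\mu-1)d$. Hence
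$$
\frac m{m-d+1}\le\frac{\mu}{\mu-1}.
$$

(a) If $q>p$, then
$$
\frac1m\sum_{j=1}^m(m/j)^{p/q}\le\int_0^1t^{-p/q}\,dt=\frac q{q-p}.
$$
Theorem B gives distortion at most
$$
\Big(\frac q{q-p}\Big)^{1/p}\,T\,e^{C(p)\mu/(\mu-1)}.
$$

(b) The inequality $\|x+y\|^p\le\|x\|^p+\|y\|^p$ gives $T_p(X)\le1$. Apply Theorem B with $q=p$ and $T=1$. Since
$$
\sum_{j=1}^m\frac1j\le1+\log(\mu d)\le(2+\log\mu)\log(d+2),
$$
the distortion is at most
$$
(2+\log\mu)^{1/p}\,e^{C(p)\mu/(\mu-1)}\,(\log(d+2))^{1/p}.
$$

For $1<\mu\le2$ we have $\mu/(\mu-1)\le2/(\mu-1)$ and $1/(\mu-1)\ge1$. After increasing $C(p)$, the two bounds take the form stated in Theorem A. $\square$

**Remark.** The bound $T_p(X)\le1$ also holds for $1\le p<2$. Indeed, Minkowski's integral inequality gives
$$
\Big(\mathbb E\Big\|\sum_l\varepsilon_lx_l\Big\|_p^2\Big)^{1/2}\le\Big\|\Big(\sum_l|x_l|^2\Big)^{1/2}\Big\|_p\le\Big(\sum_l\|x_l\|_p^p\Big)^{1/p}.
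$$
So the same proof gives Theorem A for all $0<p<2$, including the range of Johnson and Schechtman.

## References

1. J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, *Lois stables et espaces $L^p$*, Ann. Inst. H. Poincaré Sect. B 2 (1966), 231–259.
2. G. Cai and L. Sun, *Very tight embeddings of subspaces of $L_p$ for $0<p<1$*, arXiv preprint, October 2026.
3. F. Dai and E. Kosov, *Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$*, arXiv:2612.13781.
4. O. Friedland and O. Guédon, *Random embedding of $\ell_p^n$ into $\ell_r^N$*, Math. Ann. 350 (2011), 953–972.
5. W. B. Johnson and G. Schechtman, *Finite dimensional subspaces of $L_p$*, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 837–870.
6. W. B. Johnson and G. Schechtman, *Very tight embeddings of subspaces of $L_p$, $1\le p<2$, into $\ell_p^n$*, Geom. Funct. Anal. 13 (2003), 845–851.
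7. B. Maurey, *Nouveaux théorèmes de Nikishin (suite et fin)*, Séminaire Maurey–Schwartz 1973–1974, Exposé 5.
8. E. M. Nikishin, *Resonance theorems and superlinear operators*, Russian Math. Surveys 25 (1970), no. 6, 125–187.
9. G. Pisier, *Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations*, Math. Ann. 276 (1986), 105–136.
10. V. Reis and T. Rothvoss, *Linear-size $\ell_1$ sparsifiers*, arXiv:2606.28147.
11. S. J. Szarek, *On Kashin's almost Euclidean orthogonal decomposition of $\ell_n^1$*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 26 (1978), 691–694.
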